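\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\nul}{nullity}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{On the biharmonic index of the Hopf maps and other eigenmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic map $\psi:M\to\s^n$ of constant energy density gives rise to a
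nonharmonic biharmonic map $\phi:M\to\s^{n+1}$. We obtain a sharp lower
bound for the index of $\phi$ in terms of the spectrum of $M$, and
determine the index and nullity of $\phi$ whenever $\psi$ is a quadratic
map between spheres. For the Hopf fibrations of $\s^3$, $\s^7$ and
$\s^{15}$, the indices are $11$, $79$, $287$ and the nullities $8$, $30$,
$129$. On each of these spheres, the Hopf fibration is the only minimiser
of the index of $\phi$ among eigenmaps of degree at least two.
\end{abstract}

\maketitle

\section{Introduction}

The energy and the bienergy of a map $\phi$, defined on a compact
Riemannian manifold $M$, are the integrals
$$
E^1(\phi)=\frac12\int_M|d\phi|^2\,v_g,\qquad
E^2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g,
$$
where $\tau(\phi)=\trace\nabla d\phi$. Their critical points are,
respectively, the \emph{harmonic} maps \cite{ES} and the
\emph{biharmonic} maps \cite{Ji}. A large supply of nonharmonic biharmonic
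maps comes from \emph{eigenmaps}, that is, harmonic maps $\psi:M\to\s^n$
for which $|d\psi|^2$ is a positive constant $\lambda$. Loubeau and
Oniciuc \cite{LO1,LO2} proved that
\begin{equation}\label{eq:phi}
\phi=\frac1{\sqrt2}(\psi,1):M\to\s^{n+1}
\end{equation}
is then biharmonic, nonharmonic and unstable. According to Ambrosie and
Oniciuc \cite{AO}, every nonharmonic biharmonic quadratic map between
spheres is of this form.

Few of these maps have a known index. It is $1$ when $\psi$ is the identity
\cite{LO1}. Montaldo, Oniciuc and Ratto \cite{MOR} computed it for families
of maps from circles and flat tori, and their conjecture on the nullity was
settled by Siffert \cite{Si}. For the Hopf map $\s^3\to\s^2$, the main
theorem of \cite{LO2} asserts that $\phi$ has index at least $11$ and
nullity at least $8$; the spherical harmonics of degrees $3$ to $11$ were
left undecided. For the other two Hopf fibrations we know of nothing beyond
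instability (see also \cite{Ou}), and for the Veronese maps of $\s^m$ only
of lower bounds linear in $m$ \cite{LO1}.

The harmonic side is better understood. The Hopf map $\s^3\to\s^2$ has
harmonic index $4$ and nullity $8$, by Urakawa \cite{Ur}. Rivi\`ere
\cite{Ri} studied the harmonic maps $\s^3\to\s^2$ of least index, and his
work was extended in \cite{CWZ,La,LS}. Recently, Lara and Loubeau \cite{LL}
found the harmonic indices $45$ and $153$ of the fibrations $\s^7\to\s^4$
and $\s^{15}\to\s^8$.

In this article we first replace the instability of $\phi$ by a sharp
estimate, valid on any $M$: the index is at least the number of eigenvalues
of the Laplacian below $\lambda$, plus an explicit contribution from
$\lambda$ itself (Theorem~\ref{th:lower}). We then determine the index and
nullity of $\phi$ for \emph{every} quadratic eigenmap $\psi:\s^m\to\s^n$,
$m\ge2$, with no assumption of symmetry (Theorem~\ref{th:main}). For
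$m\ge7$, the answer is
$$
\ind(\phi)=\frac{(m+1)(m+2)}2+(m+1)(n+2)-\kappa,
$$
where $\kappa\in\{0,\dots,n+1\}$ is an elementary algebraic invariant of
$\psi$. The Hopf fibrations give (Theorem~\ref{th:hopf}):
$$
\begin{array}{c|ccc}
\psi&\s^3\to\s^2&\s^7\to\s^4&\s^{15}\to\s^8\\ \hline
\ind(\phi)&11&79&287\\
\nul(\phi)&8&30&129
\end{array}
$$
so the two estimates of \cite{LO2} are equalities. Finally, we show that
$11$, $79$ and $287$ are the least indices arising from eigenmaps of degree
at least two on these spheres, whatever the dimension of the target, and
that they characterise the Hopf fibrations (Theorem~\ref{th:least}). The
method also yields the harmonic index of quadratic eigenmaps
(Theorem~\ref{th:harm}). For eigenmaps of degree three or more, we obtain
lower bounds only.

In what follows, $M$ is compact, connected and without boundary. Spheres
have radius one, which is no restriction since homotheties preserve index
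and nullity. The Laplacian $\Delta$ is nonnegative and acts componentwise
on vector-valued functions, so an eigenmap satisfies
$\Delta\psi=\lambda\psi$. We write $(\,,\,)$ and $\|\ \|$ for the
$L^2$-product and norm, and normalise the measure to have total mass one.
The letter $\phi$ always denotes the map \eqref{eq:phi}. Index and nullity
refer to $E^2$ for $\phi$ and to $E^1$ for $\psi$.

All our computations rest on an extrinsic form of the second variation.
Each section of $\phi^{-1}T\s^{n+1}$ is uniquely written
$$
W=(U,-u),\qquad U\in C^\infty(M,\R^{n+1}),\quad u=\langle U,\psi\rangle,
$$
and we denote by $Q(U)$ the Hessian of $E^2$ at $\phi$, evaluated on
$(W,W)$.

\begin{proposition}
Let $L(\mu)=\mu(\mu-\lambda)$. Then:
\begin{equation}\label{eq:Q}
Q(U)=(L(\Delta)U,U)+(L(\Delta)u,u)
-\frac12\big\|\langle\Delta U,\psi\rangle-(\Delta-\lambda)u\big\|^2 .
\end{equation}
\end{proposition}

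\begin{proof}
A map $\Phi$ into the unit sphere has
$\tau(\Phi)=-\Delta\Phi+|d\Phi|^2\Phi$, so $E^2$ is the restriction of the
functional $\frac12\int_M(|\Delta\Phi|^2-|d\Phi|^4)$, defined on all maps
into $\R^{n+2}$. As $|d\phi|^2=\lambda/2$, the gradient of this functional
at $\phi$ is $L(\Delta)\phi=0$. The Hessian of $E^2$ is therefore the
restriction of the unconstrained Hessian:
$$
Q(U)=\|\Delta W\|^2-\lambda\|dW\|^2-4\|\langle d\phi,dW\rangle\|^2 .
$$
It remains to note that
$\sqrt2\langle d\phi,dW\rangle=\langle d\psi,dU\rangle$ and
$\Delta u=\langle\Delta U,\psi\rangle+\lambda u-2\langle d\psi,dU\rangle$.
\end{proof}

\section{A lower bound for the biharmonic index}

Let $\psi:M\to\s^n$ be any eigenmap and set $D=\Delta+\lambda$. For a
function $y$ we have:
\begin{equation}\label{eq:ypsi}
\Delta(y\psi)=(Dy)\psi-2d\psi(\grad y),\qquad \|d(y\psi)\|^2=(Dy,y).
\end{equation}
The variations $U=y\psi$, normal to the small hypersphere, were considered
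in \cite{LO1,LO2}. We shall instead require $\Delta U$ to be proportional
to $\psi$.

\begin{lemma}\label{lem:test}
There is a linear map $f\mapsto U_f$, from $C^\infty(M)$ to
$C^\infty(M,\R^{n+1})$, such that, with $y=2f-\langle U_f,\psi\rangle$, we
have $\Delta U_f=(Dy)\psi$ and
$$
Q(U_f)=2\big(\|\Delta f\|^2-\lambda^2\|f\|^2\big)
-\lambda\|d(U_f-y\psi)\|^2 .
$$
\end{lemma}

\begin{proof}
The operator $U\mapsto\Delta U+(Du)\psi$ is self-adjoint and elliptic, its
principal symbol being $|\xi|^2(\Id+\psi\otimes\psi)$. An element of its
kernel satisfies $\|dU\|^2+(Du,u)=0$, hence is pointwise orthogonal to
$\psi$. Thus
$$
\Delta U+(Du)\psi=2(Df)\psi
$$
has a unique smooth solution $U=U_f$ orthogonal to the kernel, and
$\Delta U=(Dy)\psi$.

Put $v=(\Delta-\lambda)u=Du-2\lambda u$. From \eqref{eq:Q} and $u+y=2f$:
\begin{align*}
Q(U)&=\|Dy\|^2-\lambda(Dy,u)+\|v\|^2+\lambda(v,u)-\tfrac12\|Dy-v\|^2\\
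&=\tfrac12\|Dy+v\|^2+\lambda(v-Dy,u)\\
&=2\|Df-\lambda u\|^2+\lambda(Du-2\lambda u-Dy,u)\\
&=2\|Df\|^2-\lambda(Du,u)-3\lambda(Dy,u)\\
&=2\|Df\|^2-4\lambda(Df,f)-\lambda(Dy,u-y).
\end{align*}
The first two terms add up to $2(\|\Delta f\|^2-\lambda^2\|f\|^2)$ and, by
\eqref{eq:ypsi},
\[
\|d(U-y\psi)\|^2=(Dy,u)-2(Dy,y)+(Dy,y)=(Dy,u-y).\qedhere
\]
\end{proof}

Consider the following subspaces of $\ker(\Delta-\lambda)$:
$$
C=\{\langle c,\psi\rangle\mid c\in\R^{n+1}\},\qquad
K=\{f\mid\Delta f=\lambda f,\ d\psi(\grad f)=0\}.
$$

\begin{theorem}\label{th:lower}
Let $\psi:M\to\s^n$ be an eigenmap and $\mathcal N(\lambda)$ the number of
eigenvalues of $\Delta$ in $[0,\lambda]$, counted with multiplicity. Then:
$$
\ind(\phi)\ge\mathcal N(\lambda)-\dim(C+K).
$$
In particular, the index of $\phi$ is at least the number of eigenvalues in
$[0,\lambda)$.
\end{theorem}

\begin{proof}
Let $f$ belong to the sum of the eigenspaces of eigenvalue at most
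$\lambda$. By Lemma~\ref{lem:test}, $Q(U_f)\le0$, and equality forces
$\Delta f=\lambda f$ and $U_f=y\psi+c$ with $c$ constant. In this case
$y=f-\frac12\langle c,\psi\rangle$, and comparing $\Delta U_f=(Dy)\psi$
with \eqref{eq:ypsi} gives $d\psi(\grad y)=0$. So $y\in K$ and $f\in C+K$.
Consequently, on a complement of $C+K$, the form $Q(U_f)$ is negative
definite and $f\mapsto U_f$ is injective.
\end{proof}

When $M=\s^m$, we put $N=m+1$ and $r=|x|$ for $x\in\R^N$. Let $\bH^k$ be
the space of real harmonic homogeneous polynomials of degree $k$, identified
with the eigenspace of $\Delta$ for $\lambda_k=k(k+N-2)$. An eigenmap has
\emph{degree} $l$ if $\lambda=\lambda_l$.

\begin{corollary}\label{cor:lower}
If $\psi:\s^m\to\s^n$ is an eigenmap of degree $l$, then:
$$
\ind(\phi)\ge\sum_{k=0}^{l-1}\dim\bH^k+\max\{0,\dim\bH^l-n-1\}.
$$
\end{corollary}

\begin{proof}
As $\dim C\le n+1$, it suffices to check that $K=0$. If $f\in K$ and
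$\psi_a$ is a nonzero component of $\psi$, then
$r^2\langle\nabla f,\nabla\psi_a\rangle=l^2f\psi_a$ on $\R^N$. But $r^2$ is
irreducible over $\R$ and divides no nonzero harmonic polynomial, so $f=0$.
\end{proof}

\begin{remark}
Equality holds for the identity of $\s^m$ \cite{LO1} and for the $l$-fold
coverings of $\s^1$, where the index is $2l-1$ \cite{MOR}. For the Hopf map
$\s^3\to\s^2$, the bound is $1+4+(9-3)=11$, which will also prove to be
exact.
\end{remark}

\section{Some general properties of quadratic eigenmaps}

In this section and the next two, $\psi:\s^m\to\s^n$ is an eigenmap of
degree two and $m\ge2$. Thus $N\ge3$, $\lambda=2N$ and
$\psi_a(x)=\langle A_ax,x\rangle$, where $A_0,\dots,A_n$ are symmetric
traceless matrices, not necessarily independent. Taking the gradient of
$\sum_a\psi_a^2=r^4$, then the divergence, we get:
\begin{equation}\label{eq:A}
\sum_a\psi_a(x)A_ax=r^2x,\qquad \sum_aA_a^2=\frac{N+2}2\Id .
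\end{equation}
Set
$$
\bU^j=\bH^j\otimes\R^{n+1},\qquad
\bT^j=\{U\in\bU^j\mid\langle U,\psi\rangle=0\}.
$$
We decompose products of harmonic polynomials, as is customary in the
theory of eigenmaps \cite{DW,To}. Write
$\Delta_0=\sum_i\partial_i^2$ and
$\psi_a(\partial)=\sum_{i,j}(A_a)_{ij}\partial_i\partial_j$. For
$f\in\bH^k$, we have $\Delta_0(f\psi_a)=4\langle A_ax,\nabla f\rangle$, and
$\Delta_0^2(f\psi_a)=8\psi_a(\partial)f$ is harmonic. Hence:
$$
f\psi=\Pi_+f+r^2\,\Pi_0f+r^4\,\Pi_-f,
$$
with $\Pi_+f\in\bU^{k+2}$, $\Pi_0f\in\bU^k$ and $\Pi_-f\in\bU^{k-2}$, the
last one being zero if $k\le1$. Since
$\Delta_0(r^{2j}h)=2j(2j+2l+N-2)r^{2j-2}h$ for $h\in\bH^l$:
\begin{align}
2\langle A_ax,\nabla f\rangle
&=(2k+N)(\Pi_0f)_a+2(2k+N-2)r^2(\Pi_-f)_a,\label{eq:Pi0}\\
\psi_a(\partial)f&=(2k+N-2)(2k+N-4)(\Pi_-f)_a.\label{eq:Pi-}
\end{align}
For $i\in\{+,0,-\}$, let $P_if$ be the function
$\langle\Pi_if,\psi\rangle$ on $\s^m$. The key fact is:

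\begin{lemma}\label{lem:P}
Each $P_i$ maps $\bH^k$ into itself, and is symmetric and nonnegative.
Moreover, on $\bH^k$:
$$
P_++P_0+P_-=\Id,\qquad (2k+N)P_0+2(2k+N-2)P_-=2k\Id .
$$
\end{lemma}

\begin{proof}
The first relation is $|\psi|=1$. To obtain the second, multiply
\eqref{eq:Pi0} by $\psi_a$, sum over $a$ and use \eqref{eq:A}. Replacing
$x$ by $\partial$ in the first identity of \eqref{eq:A} gives
$\sum_a\psi_a(\partial)A_a\nabla=\nabla\Delta_0$, so
$$
\Delta_0\Big(\sum_a\psi_a\,\psi_a(\partial)f\Big)
=4\sum_a\langle A_ax,\nabla\psi_a(\partial)f\rangle
=4\langle x,\nabla\Delta_0f\rangle=0 .
$$
By \eqref{eq:Pi-}, $P_-$ preserves $\bH^k$, and then so do $P_0$ and $P_+$.
Lastly, for $f,f'\in\bH^k$, we have
$(P_if,f')=(\Pi_if,f'\psi)=(\Pi_if,\Pi_if')$.
\end{proof}

Choose, in each $\bH^k$, an orthonormal basis of eigenvectors of $P_-$, and
call $\mathcal B$ the union of these bases. If $f\in\mathcal B\cap\bH^k$,
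then $P_if=p_if$ where, writing $p=p_-$:
\begin{equation}\label{eq:p}
\begin{gathered}
p_+=\frac{N+(2k+N-4)p}{2k+N},\qquad
p_0=\frac{2k-2(2k+N-2)p}{2k+N},\\
0\le p\le\frac k{2k+N-2}.
\end{gathered}
\end{equation}
Let $S_f$ be the span of $\Pi_+f$, $\Pi_0f$ and $\Pi_-f$.

\begin{proposition}\label{prop:dec}
The space of polynomial maps $\s^m\to\R^{n+1}$ is the $L^2$-orthogonal sum
of the $S_f$, $f\in\mathcal B$, and the $\bT^j$, $j\ge0$. Besides,
$\|\Pi_if\|^2=p_i$.
\end{proposition}

\begin{proof}
Let $f,f'\in\mathcal B$. If $\Pi_if$ and $\Pi_jf'$ have different degrees,
they are orthogonal. Otherwise
$(\Pi_if,\Pi_jf')=(\Pi_if,f'\psi)=p_i(f,f')$. An element $U$ of $\bU^j$ is
orthogonal to all the $\Pi_if$ if and only if it is orthogonal to all the
$f\psi$, that is, $\langle U,\psi\rangle=0$.
\end{proof}

From now on, \emph{the indices $i$ with $p_i=0$ are omitted} from sums and
products, and the corresponding coordinates are set equal to zero. Put
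$(\mu_+,\mu_0,\mu_-)=(\lambda_{k+2},\lambda_k,\lambda_{k-2})$. We use on
$S_f$ the coordinates $s_i$ defined by $U=\sum_i(s_i/p_i)\Pi_if$, and write
$s=\sum_is_i$. Then:
\begin{equation}\label{eq:coord}
\|U\|^2=\sum_i\frac{s_i^2}{p_i},\qquad \langle U,\psi\rangle=sf,\qquad
\langle\Delta U,\psi\rangle=\Big(\sum_i\mu_is_i\Big)f .
\end{equation}
We shall need two values of the function
$\rho(\zeta)=\sum_ip_i/(\mu_i-\zeta)$. By \eqref{eq:p}, for $k=1$:
\begin{equation}\label{eq:rho1}
\rho(\lambda)=\frac{N-3}{(N+1)(N+3)},\qquad
\rho(0)=\frac{N+3}{3(N^2-1)},
\end{equation}
while for $k=3$, with $t=(N+2)(N+4)p$:
\begin{equation}\label{eq:rho3}
\rho(\lambda)=\frac{(N+1)(N+15)-8t}{3(N+1)(N+3)(N+5)},\qquad
\rho(0)=\frac{3(N-1)(N+5)+8t}{15(N^2-1)(N+3)}.
\end{equation}

\begin{definition}
We call $\kappa$ the dimension of the space of symmetric traceless matrices
$B$ such that $A_aB+BA_a\in\R\Id$ for all $a$. For $\tau>0$, we denote by
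$\omega(\tau)$ the number of eigenvalues of $P_-$ on $\bH^3$ which are at
least $\tau$, counted with multiplicity, and by $\omega_0(\tau)$ the number
of those equal to $\tau$.
\end{definition}

\begin{lemma}\label{lem:count}
The following hold.
\begin{enumerate}
\item[(a)] $\dim\bT^0+\dim\Pi_-\bH^2=n+1$ and
$\dim\bT^1+\dim\Pi_-\bH^3=Nn$.
\item[(b)] The kernel of $P_0$ on $\bH^2$ has dimension $\kappa$, and
$\kappa\le n+1$.
\item[(c)] The trace of $P_-$ on $\bH^3$ is $N^2/(N+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:dec} gives $\bU^0=\Pi_-\bH^2\oplus\bT^0$ and
$\bU^1=\Pi_0\bH^1\oplus\Pi_-\bH^3\oplus\bT^1$. As
$P_0=\frac2{N+2}\Id$ on $\bH^1$, this proves (a).

Let $f=\langle Bx,x\rangle\in\bH^2$. By \eqref{eq:Pi0}, $\Pi_0f=0$ exactly
when all the $\langle A_ax,Bx\rangle$ are multiples of $r^2$. For such an
$f$ we have $P_-f=\frac2{N+2}f$, so $\Pi_-$ embeds this kernel into
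$\bU^0$, whence (b).

The map $U\mapsto\langle U,\psi\rangle$ on $\bU^1$ is the adjoint of
$\Pi_0\oplus\Pi_-:\bH^1\oplus\bH^3\to\bU^1$. Its squared Hilbert--Schmidt
norm, computed in the orthonormal basis $\{\sqrt N\,x^je_a\}$, is $N$.
Subtracting the trace $2N/(N+2)$ of $P_0$ on $\bH^1$ leaves (c).
\end{proof}

\subsection{The Hopf fibrations}
Let $\mathbb K$ be the algebra of complex numbers, quaternions or octonions,
$n=\dim\mathbb K$ and $N=2n$. The Hopf fibration $\s^{2n-1}\to\s^n$ is
$$
\psi(z,w)=(|z|^2-|w|^2,\,2z\overline w),\qquad z,w\in\mathbb K .
$$
Its matrices are $(z,w)\mapsto(z,-w)$ and
$(z,w)\mapsto(qw,\overline qz)$, where $q$ runs through an orthonormal basis
of $\mathbb K$. They satisfy:
\begin{equation}\label{eq:cliff}
A_aA_b+A_bA_a=2\delta_{ab}\Id .
\end{equation}

\begin{lemma}\label{lem:hopf}
Let $\psi$ be a Hopf fibration. Then $\kappa=n+1$, and the only nonzero
eigenvalue of $P_-$ on $\bH^3$ is $2/(N+2)$, of multiplicity $Nn$.
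Furthermore,
$$
\bT^2=\{d\psi(Z)\mid Z\ \text{is a Killing vector field on}\ \s^m\},
$$
and this space has dimension $5$, $25$, $120$ for $n=2$, $4$, $8$.
\end{lemma}

\begin{proof}
The value of $\kappa$ follows from \eqref{eq:cliff} and
Lemma~\ref{lem:count}(b).

The maps $U=(\langle v_a,x\rangle)_a$ with $\sum_aA_av_a=0$ form a subspace
of $\bU^1$ of dimension $Nn$. For such a $U$, the cubic
$u=\langle U,\psi\rangle$ is harmonic and
$$
\psi_a(\partial)u=2N\langle v_a,x\rangle+4\sum_b\langle A_bA_av_b,x\rangle
=(2N+8)\langle v_a,x\rangle .
$$
By \eqref{eq:Pi-}, $\Pi_-u=\frac2{N+2}U$. So $U\mapsto u$ is injective and
$P_-u=\frac2{N+2}u$. Lemma~\ref{lem:count}(a) leaves no room for further
nonzero eigenvalues.

Now let $V=(\langle B_ax,x\rangle)_a\in\bT^2$, with $B_a$ symmetric and
traceless. Put $X=\sum_bA_bB_b$ and $t_{ab}=\trace(A_aB_b)$. Applying
$\Delta_0$ to $\sum_b\psi_bV_b=0$ shows that $X$ is skew-symmetric.
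Applying $\psi_a(\partial)$ gives
$$
2NV_a+2\sum_bt_{ab}\psi_b+8\sum_b\langle A_bA_aB_bx,x\rangle=0,
$$
or, as $\sum_bA_bA_aB_b=2B_a-A_aX$:
$$
(N+8)B_a=2[A_a,X]-\sum_bt_{ab}A_b .
$$
Hence $(N+8)t_{ca}+Nt_{ac}=2\trace([A_c,A_a]X)$, so $(t_{ab})$ is
skew-symmetric. Then $Y=\sum_{b,c}t_{bc}A_bA_c$ is skew-symmetric and
$[A_a,Y]=4\sum_bt_{ab}A_b$. Therefore $B_a=[A_a,Z]$ with
$Z=(2X-\frac14Y)/(N+8)$, which means that $V(x)=d\psi(Zx)$. Conversely,
each skew-symmetric $Z$ defines in this way an element of $\bT^2$.

This element vanishes when $Z$ commutes with all the $A_a$, that is, when
$Z(z,w)=(Z'z,Z'w)$ with $Z'(qw)=qZ'(w)$ for all $q,w$. Thus $Z'(w)=wc$,
where $c$ is imaginary and $(qw)c=q(wc)$ for all $q,w$. These $c$ form a
space of dimension $1$, $3$, $0$, to be subtracted from
$\dim\mathfrak{so}(N)=6$, $28$, $120$.
\end{proof}

\begin{remark}
From \eqref{eq:ypsi} and \eqref{eq:p}, any $f\in\mathcal B\cap\bH^k$
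satisfies
$$
\|d\psi(\grad f)\|^2=4\lambda_k-(2k+N)(2k+N-4)p_0 .
$$
So, for a Hopf fibration, $\frac14(2k+N)(2k+N-4)P_0$ is the vertical
Laplacian on $\bH^k$. This is the operator on which the analysis of
\cite{LO2} is based, and Lemma~\ref{lem:P} provides a substitute for it
when $\psi$ is not a submersion.
\end{remark}

\section{The harmonic index and nullity of $\psi$}

Assume here that $m\ge3$. The Hessian of the energy at $\psi$ is the form
$((\Delta-\lambda)U,U)$, restricted to the maps with
$\langle U,\psi\rangle=0$ (cf.~\cite{Sm}). By Proposition~\ref{prop:dec}
and \eqref{eq:coord}, the polynomial sections of $\psi^{-1}T\s^n$, which
are dense, split into the $\bT^j$ and the hyperplanes $\{s=0\}$ of the
$S_f$. This splitting is orthogonal for both the $L^2$-product and the
Hessian, so it is preserved by the Jacobi operator.

The Hessian is negative definite on $\bT^0$ and $\bT^1$, zero on $\bT^2$
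and positive definite on the other $\bT^j$. On the hyperplane of $S_f$,
$f\in\mathcal B\cap\bH^k$, it equals $\sum_i(\mu_i-\lambda)s_i^2/p_i$.

$i)\ k=0.$ The hyperplane is trivial.

$ii)\ k=1.$ The form is $-\frac{(N+2)^2(N-3)}{2N}s_+^2$, which is negative.

$iii)\ k=2.$ If $p=0$, the form is positive definite. If $p>0$ and $p_0>0$,
it is diagonal in $(s_+,s_-)$, of signature $(+,-)$. If $p_0=0$, it equals
$-\frac{(N+2)^2(N-4)}Ns_+^2$.

$iv)\ k=3.$ The form is positive definite on $\{s_-=0\}$. When $p>0$, its
determinant is $\rho(\lambda)\prod_i(\mu_i-\lambda)/p_i$, of the sign of
$-\rho(\lambda)$. By \eqref{eq:rho3}, there is one negative direction if
$0<p<\tau_1$, one null direction if $p=\tau_1$, and neither otherwise,
where
$$
\tau_1=\frac{(N+1)(N+15)}{8(N+2)(N+4)} .
$$
Note that $\tau_1>3/(N+4)\ge p$ as soon as $N>11$.

$v)\ k>3.$ As $\mu_+>\mu_0>\mu_-\ge\lambda$, the form is positive definite
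on $\{s=0\}$.

Adding these contributions by means of Lemma~\ref{lem:count}, we obtain:

\begin{theorem}\label{th:harm}
Let $\psi:\s^m\to\s^n$ be a quadratic eigenmap. If $m\ge4$, then:
$$
\ind(\psi)=(m+2)(n+1)-\omega(\tau_1),\qquad
\nul(\psi)=\dim\bT^2+\omega_0(\tau_1).
$$
If $m=3$, one must subtract $\kappa$ from the first expression and add it
to the second. For $m\ge11$, the index is always $(m+2)(n+1)$.
\end{theorem}

Since $2/(N+2)<\tau_1$ if and only if $N>7$, Lemma~\ref{lem:hopf} gives back
the harmonic indices $4$, $45$ and $153$ of the Hopf fibrations, due to
Urakawa \cite{Ur} and to Lara and Loubeau \cite{LL}.

\section{The biharmonic index and nullity of $\phi$}

We return to $m\ge2$. The subspaces $S_f$ and $\bT^j$ are invariant under
$\Delta$. By \eqref{eq:Q} and \eqref{eq:coord}, they are mutually orthogonal
for $Q$, as well as for the norm $\|W\|^2=\|U\|^2+\|u\|^2$. As they are
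finite-dimensional and their sum is dense, the second variation operator of
$E^2$ preserves each of them. The index and nullity of $\phi$ are therefore
the sums of those of the restrictions of $Q$.

Set $L_j=L(\lambda_j)=j(j-2)(j+N-2)(j+N)$. On $\bT^j$ we have
$Q(U)=L_j\|U\|^2$, which is zero for $j=0,2$, negative for $j=1$ and
positive for $j\ge3$. On $S_f$, $f\in\mathcal B\cap\bH^k$:
\begin{equation}\label{eq:block}
Q=\sum_i\frac{L(\mu_i)}{p_i}s_i^2+L_ks^2-\frac12\Big(\sum_ib_is_i\Big)^2,
\end{equation}
where $b_i=\mu_i-\lambda_k+\lambda$, that is,
$(b_+,b_0,b_-)=(4(k+N),\,2N,\,-4(k-2))$.

\begin{lemma}\label{lem:det}
For $k$ odd, the determinant of \eqref{eq:block} is
$\frac12F\prod_iL(\mu_i)/p_i$, where
$$
F=1+(3\lambda_k-4\lambda)\rho(\lambda)-(\lambda_k-\lambda)\rho(0)
+L_k\,\rho(0)\rho(\lambda).
$$
\end{lemma}

\begin{proof}
No $L(\mu_i)$ vanishes, so \eqref{eq:block} is a nondegenerate diagonal
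form plus two terms of rank one. With
$\sigma_j=\sum_ip_i(b_i)^j/L(\mu_i)$, the matrix determinant lemma gives the
stated product, with
$$
F=(1+L_k\sigma_0)(2-\sigma_2)+L_k\sigma_1^2 .
$$
Let $\delta=\lambda_k-\lambda$. Partial fractions and $\sum_ip_i=1$ yield
$$
\lambda\sigma_0=\rho(\lambda)-\rho(0),\quad
\sigma_1=\rho(\lambda)-\delta\sigma_0,\quad
\sigma_2=1+(\lambda-2\delta)\rho(\lambda)+\delta^2\sigma_0,
$$
whence $\sigma_0\sigma_2-\sigma_1^2=\sigma_0-\rho(0)\rho(\lambda)$. As
$L_k-\delta^2=\lambda\delta$, we arrive at
$$
F=1+(2\delta-\lambda)\rho(\lambda)+\delta\big(\rho(\lambda)-\rho(0)\big)
+L_k\,\rho(0)\rho(\lambda),
$$
which is the required expression.
\end{proof}

We now go through the values of $k$.

\smallskip
$i)\ k=0.$ Here $p_+=1$ and $Q=-8N^2s_+^2$, so there is one negative
direction.

\smallskip
$ii)\ k=1.$ The coordinates are $s_+$ and $s_0$. Since $L_1<0$, $Q$ is
negative on the line $s_+=0$. Lemma~\ref{lem:det} and \eqref{eq:rho1} give:
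$$
F=-\frac{4(3N^3-17N^2-3N+9)}{3(N^2-1)(N+3)} .
$$
The cubic is negative for $N=3,4,5$ and positive for $N\ge6$, and, as
$L_1L_3<0$, the determinant has the sign of this cubic. Thus $Q$ is
nondegenerate on $S_f$, of index
\begin{equation}\label{eq:eps}
\varepsilon=1\ \text{ if } m\le4,\qquad \varepsilon=2\ \text{ if } m\ge5 .
\end{equation}

\smallskip
$iii)\ k=2.$ Now $L_2=L_0=b_-=0$, and
$$
Q=\frac{8(N+2)(N+4)}{p_+}s_+^2-2\big(2(N+2)s_++Ns_0\big)^2 .
$$
When $p>0$, the constant vector $\Pi_-f$ is a null direction. If $p_0>0$,
the form has signature $(+,-)$ in $(s_+,s_0)$. If $p_0=0$, then
$p_+=N/(N+2)$ and $Q=\frac{32}N(N+2)^2s_+^2$. Altogether, $\bH^2$ contributes
$\dim\bH^2-\kappa$ to the index and $\dim\Pi_-\bH^2$ to the nullity.

\smallskip
$iv)\ k=3.$ We have $L_5=15(N+3)(N+5)$ and $L_3=3(N+1)(N+3)$, so
$$
\frac12\Big(\frac{b_+^2p_+}{L_5}+\frac{b_0^2p_0}{L_3}\Big)
\le\frac8{15}p_++\frac23p_0<1 .
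$$
By the Cauchy--Schwarz inequality, $Q$ is positive definite on
$\{s_-=0\}$, which is all of $S_f$ if $p=0$. If $p>0$, this subspace is a
hyperplane and the signature is decided by the determinant, which has the
sign of $-F$ because $L_1<0$. Call $\alpha$ and $\gamma$ the numerators of
$\rho(\lambda)$ and $\rho(0)$ in \eqref{eq:rho3}, and let
$G=15(N^2-1)(N+3)(N+5)$. Then:
\begin{align*}
GF&=G+5(N-1)(N+9)\alpha-(N+3)(N+5)\gamma+\alpha\gamma\\
&=4\big(N(9N^3+110N^2+305N-420)-(4t+2N^2+11N-15)^2\big).
\end{align*}
This expression is strictly decreasing in $t\ge0$, and vanishes when $p$
equals
\begin{equation}\label{eq:tau2}
\tau_2=\frac{\sqrt{N(9N^3+110N^2+305N-420)}-(2N^2+11N-15)}{4(N+2)(N+4)} .
\end{equation}
Hence $Q$ is nondegenerate of index one if $0<p<\tau_2$, nonnegative of
nullity one if $p=\tau_2$, and positive definite otherwise. At $p=\frac14$,
the expression is $4(8N^3+58N^2-182N-49)$, which is positive for $N\ge3$.
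Therefore:
\begin{equation}\label{eq:quarter}
\tau_2>\frac14 .
\end{equation}
For $N=3$ and $N=4$, the values of $\tau_2$ are $\frac9{35}$ and
$\frac{17}{64}$.

\smallskip
$v)\ k>3.$ We claim that $Q$ is positive definite. As $L_{k-2}\ge0$ and
$$
\sum_ib_is_i=4(2k+N-2)s_++2(2k+N-4)s_0-4(k-2)s,
$$
the Cauchy--Schwarz inequality gives
$$
Q\ge(1-\theta_1-\theta_2-\theta_3)
\Big(\frac{L_{k+2}}{p_+}s_+^2+\frac{L_k}{p_0}s_0^2+L_ks^2\Big),
$$
where
$$
\theta_1=\frac{8(2k+N-2)^2p_+}{L_{k+2}},\quad
\theta_2=\frac{2(2k+N-4)^2p_0}{L_k},\quad
\theta_3=\frac{8(k-2)^2}{L_k}.
$$
The form in parentheses is positive definite on $S_f$, so we only need
$\theta_1+\theta_2+\theta_3<1$. This sum is affine in $p$, and it is enough
to examine the two ends of the interval in \eqref{eq:p}. At both, since
$k\ge4$ and $N\ge3$:
$$
\theta_3<\frac8{(k+N-2)(k+N)}\le\frac8{35}.
$$
At $p=k/(2k+N-2)$, we have $\theta_2=0$ and
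$$
\theta_1=\frac{8(2k+N-2)(k+N-2)}{k(k+2)(k+N)(k+N+2)}
<\frac{16}{k(k+2)}\le\frac23 .
$$
At $p=0$:
$$
\theta_1<\frac{8N(2k+N)}{k(k+2)(k+N)^2}<\frac13,\qquad
\theta_2<\frac4{k+N}\Big(\frac1{k-2}+\frac1{k+N-2}\Big)\le\frac25 .
$$
The sum is thus less than $\frac{94}{105}$ in the first case and
$\frac{101}{105}$ in the second, which proves the claim.

\smallskip
It remains to add up. By Lemma~\ref{lem:count}(a), $\bT^1$ and the case
$k=3$ together provide $Nn-\omega(\tau_2)$ negative directions. The cases
$k\le2$ provide $1+\varepsilon N+\dim\bH^2-\kappa$, and
$1+\dim\bH^2=N(N+1)/2$. The kernel consists of
$\bT^0\oplus\Pi_-\bH^2=\bU^0$, of $\bT^2$, and of $\omega_0(\tau_2)$
directions with $k=3$. Finally, if $N\ge8$, then \eqref{eq:p} and
\eqref{eq:quarter} show that $p\le3/(N+4)<\tau_2$ on $\bH^3$. We have
proved:

\begin{theorem}\label{th:main}
Let $\psi:\s^m\to\s^n$, $m\ge2$, be a quadratic eigenmap, and let
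$\varepsilon$ and $\tau_2$ be given by \eqref{eq:eps} and \eqref{eq:tau2}.
The biharmonic map $\phi:\s^m\to\s^{n+1}$ satisfies:
\begin{align*}
\ind(\phi)&=\frac{(m+1)(m+2)}2+(m+1)(n+\varepsilon)-\kappa-\omega(\tau_2),\\
\nul(\phi)&=n+1+\dim\bT^2+\omega_0(\tau_2).
\end{align*}
If $m\ge7$, then $\omega(\tau_2)=\omega_0(\tau_2)=0$.
\end{theorem}

\begin{theorem}\label{th:hopf}
The biharmonic maps $\s^3\to\s^3$, $\s^7\to\s^5$ and $\s^{15}\to\s^9$,
associated to the Hopf fibrations, have index $11$, $79$ and $287$, and
nullity $8$, $30$ and $129$, respectively. In each case, the kernel of the
Hessian is spanned by the variations coming from isometries of the domain
and of the target.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:hopf}. For $m=3$, the nonzero eigenvalue of $P_-$ on
$\bH^3$ is $\frac13>\frac{17}{64}$, so $\omega(\tau_2)=8$ and
$\omega_0(\tau_2)=0$. The three indices are
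$$
10+12-3-8=11,\qquad 36+48-5=79,\qquad 136+160-9=287,
$$
and the nullities are $3+5$, $5+25$ and $9+120$. The kernel is
$\bU^0\oplus\bT^2$, and $\bT^2$ comes from the Killing fields of the
domain. A constant $U=c$ gives $W=(c,-\langle c,\psi\rangle)$, which is the
value along $\phi$ of the Killing field
$(y,y')\mapsto\sqrt2\,(y'c,-\langle c,y\rangle)$ of
$\s^{n+1}\subset\R^{n+1}\times\R$.
\end{proof}

\begin{remark}
Take $N=4$ and $p=0$. The eigenvalues of \eqref{eq:block} with respect to
$\|W\|^2$ are $-15\pm8\sqrt{10}$ for $k=1$ and $96\pm64\sqrt3$ for $k=2$.
Divided by $4$, to account for the radius $\sqrt2$ used there, they agree
with those found in \cite{LO2}.
\end{remark}

\subsection{The Veronese maps}
The components of the Veronese map of $\s^m$ form, up to a common factor, an
orthonormal basis of $\bH^2$, so that $n+1=m(m+3)/2$.

\begin{corollary}
For the Veronese map of $\s^m$, the index of $\phi$ is $14$, $46$, $85$ when
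$m=2$, $3$, $4$, and $\frac12(m+1)(m+2)^2$ when $m\ge5$. The nullity is $22$
when $m=2$, and $(n+1)(n+2)-\binom{m+4}4$ when $m\ge3$.
\end{corollary}

\begin{proof}
The $A_a$ span all symmetric traceless matrices. So a matrix $B$ as in the
definition of $\kappa$ has eigenvalues $\beta_i$ with $\beta_i+\beta_j=0$
for $i\ne j$, and $\kappa=0$. The operator $P_-$ commutes with
$\mathrm O(N)$, hence is a scalar on $\bH^3$. By Lemma~\ref{lem:count}(c),
this scalar is
$$
p=\frac{6N}{(N-1)(N+2)(N+4)} .
$$
For $N\ge4$, $p\le\frac16<\tau_2$. For $N=3$, $p=\frac9{35}=\tau_2$, so that
$\omega(\tau_2)=\omega_0(\tau_2)=7$. Lastly, $\Pi_-$ is injective on
$\bH^4$ by \eqref{eq:Pi-}, and
$\bU^2=\Pi_+\bH^0\oplus\Pi_0\bH^2\oplus\Pi_-\bH^4\oplus\bT^2$ gives
$\dim\bT^2=(n+1)^2-\binom{m+4}4$. Now apply Theorem~\ref{th:main}.
\end{proof}

\section{Eigenmaps of least biharmonic index}

We first recall, with a proof, a classical characterisation of the Hopf
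fibrations.

\begin{lemma}\label{lem:hurwitz}
A quadratic eigenmap $\psi:\s^m\to\s^n$, $m\ge2$, satisfies $2n\ge m+1$,
with equality if and only if it is a Hopf fibration, up to isometries.
\end{lemma}

\begin{proof}
For a unit vector $c\in\R^{n+1}$, the matrix $A_c=\sum_ac_aA_a$ satisfies
$|\langle A_cx,x\rangle|\le r^2$, hence $A_c^2\le\Id$. By \eqref{eq:A},
$N+2\le2(n+1)$. Suppose that equality holds. As \eqref{eq:A} is valid in
every orthonormal basis of $\R^{n+1}$, we get $A_c^2=\Id$ for all unit $c$,
which is \eqref{eq:cliff}. The eigenspaces $E_\pm$ of $A_0$ are then
exchanged by $A_1,\dots,A_n$ and have dimension $n$. The bilinear map
$$
\R^n\times E_-\to E_+,\qquad (c,w)\mapsto\sum_{a\ge1}c_aA_aw,
$$
sends $(c,w)$ to a vector of norm $|c||w|$. By Hurwitz's theorem \cite{Hu},
such a map is, up to linear isometries of the three spaces, the product of a
normed division algebra. Since $n\ge2$, $\psi$ is one of the three Hopf
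fibrations.
\end{proof}

\begin{theorem}\label{th:least}
Let $\psi:\s^m\to\s^n$ be an eigenmap of degree at least two, with $n$
arbitrary. Then:
$$
\ind(\phi)\ge11\ \text{ if } m=3,\qquad
\ind(\phi)\ge m^2+4m+2\ \text{ if } m\ge7 .
$$
Equality holds if and only if $\psi$ is, up to isometries, one of the Hopf
fibrations $\s^3\to\s^2$, $\s^7\to\s^4$, $\s^{15}\to\s^8$.
\end{theorem}

\begin{proof}
The Hopf fibrations achieve equality, by Theorem~\ref{th:hopf}. Let $l$ be
the degree of $\psi$.

Suppose that $m=3$. If $l\ge3$, Corollary~\ref{cor:lower} gives
$\ind(\phi)\ge1+4+9=14$. If $l=2$ and $\psi$ is not a Hopf fibration, then
$n\ge3$ by Lemma~\ref{lem:hurwitz}. The trace of $P_-$ on $\bH^3$ is
$\frac83$ and $\tau_2>\frac14$, so $\omega(\tau_2)\le10$. As
$\kappa\le n+1$, Theorem~\ref{th:main} yields
$$
\ind(\phi)\ge10+4(n+1)-(n+1)-10\ge12 .
$$

Suppose now that $m\ge7$, so that $N\ge8$ and the bound reads $N^2+2N-1$. If
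$l=2$, then Theorem~\ref{th:main} and Lemma~\ref{lem:hurwitz} give
$$
\ind(\phi)\ge\frac{N(N+1)}2+N+(N-1)(n+1)\ge N^2+2N-1,
$$
and the last inequality is strict unless $\psi$ is a Hopf fibration. If
$l\ge4$, by Corollary~\ref{cor:lower}:
$$
\ind(\phi)\ge\sum_{k=0}^3\dim\bH^k=\frac{N(N+1)(N+5)}6>N^2+2N-1 .
$$

There remains $l=3$, for which Corollary~\ref{cor:lower} gives
\begin{equation}\label{eq:cubic1}
\ind(\phi)\ge\frac{N(N+1)(N+5)}6-(n+1).
\end{equation}
On the other hand, if $U\ne0$ is linear, then
$u=\langle U,\psi\rangle\in\bH^2\oplus\bH^4$. When the component in $\bH^4$
vanishes, \eqref{eq:Q} shows that $Q(U)<0$, because
$0<\lambda_1<\lambda_2<\lambda$. Therefore:
\begin{equation}\label{eq:cubic2}
\ind(\phi)\ge N(n+1)-\dim\bH^4=N(n+1)-\frac{N(N^2-1)(N+6)}{24}.
\end{equation}
Adding $N$ times \eqref{eq:cubic1} to \eqref{eq:cubic2} eliminates $n$ and
leaves
\[
\ind(\phi)\ge\frac N8(N^2+5N+2)>N^2+2N-1 .\qedhere
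\]
\end{proof}

\end{document}
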